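\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\btt}{\tilde{\mathbf{t}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of BKP for the Kontsevich Matrix Model\\ with Arbitrary Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two results of Borot and Wulkenhaar: the partition function of the Kontsevich matrix model with arbitrary potential is a Pfaffian of principal value integrals, and it is a BKP tau-function. Both follow by symmetrising an absolutely convergent integral over its variables, which replaces the free fermions and the multi-variable regularisations of the original proof. The proof of the BKP equations applies uniformly to matrices of even and odd size and requires no parity or regularity of the potential.

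\medskip
\noindent\emph{Key words:} BKP hierarchy; matrix models; Pfaffians

\noindent\emph{2020 Mathematics Subject Classification:} 37K10; 37K20; 15A15
\end{abstract}

\section{The formulae}\label{S1}

\subsection{The Kontsevich model with arbitrary potential}

Fix $N\geq 1$ and $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$, where the $\lambda_i$ are positive and may coincide. Call $\lambda_{\min}$ the smallest of them, and put $[N]=\{1,\dots,N\}$, $\Delta(\bl)=\prod_{i<j}(\lambda_j-\lambda_i)$ and $\Delta(\bl,\bl)=\prod_{i,j}(\lambda_i+\lambda_j)$. The space $\mathcal{H}_N$ of Hermitian matrices of size $N$ carries the probability measure
\[
\dd\mathbb{P}_N(H)=\frac{\sqrt{\Delta(\bl,\bl)}}{2^{\frac N2}(2\pi)^{\frac{N^2}{2}}}\,\ee^{-\frac12\Tr(\Lambda H^2)}\,\dd H,
\qquad
\dd H=\prod_{i}\dd H_{ii}\prod_{i<j}\dd\operatorname{Re}H_{ij}\,\dd\operatorname{Im}H_{ij}.
\]
As a potential we allow any Borel function $V_0\colon\mathbb{R}\to\mathbb{C}$ such that
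\[
\rho(x)=\ee^{-\frac12\lambda_{\min}x^2+\operatorname{Re}V_0(x)}
\]
has finite moments of all orders. With formal variables $\bt=(t_1,t_3,\dots)$, the partition function is
\[
Z_N(\bt)=\int_{\mathcal{H}_N}\dd\mathbb{P}_N(H)\,\ee^{\Tr V_{\bt}(H)},
\qquad
V_{\bt}=V_0+\xi_{\bt},
\qquad
\xi_{\bt}(x)=\sum_{k\geq0}t_{2k+1}x^{2k+1}.
\]
Integrals, limits and residues of formal series are taken coefficientwise, and a series is called integrable if all its coefficients are Lebesgue integrable.

Theorems~\ref{thPf} and~\ref{thBKP} below are due to Borot and Wulkenhaar \cite[Theorem~1.1 and Corollary~1.2]{BW}, who state them for continuous $V_0$. Our purpose is to prove them more simply.

\subsection{Pfaffian formula}

Define $F_{N;0},\dots,F_{N;N-1}$ by requiring that the polynomial
\begin{equation}\label{interp}
\lambda\longmapsto\sum_{n=0}^{N-1}\frac{(-\lambda/2)^n}{n!}\,F_{N;n}(x)
\end{equation}
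interpolate $\lambda\mapsto\ee^{-\frac12\lambda x^2}$ at $\lambda_1,\dots,\lambda_N$, counted with multiplicity. For distinct $\lambda_i$, Cramer's rule gives
\[
F_{N;n}(x)=\frac{(-2)^nn!}{\Delta(\bl)}\det\bigl(\lambda_i^0\,\big|\cdots\big|\,\lambda_i^{n-1}\,\big|\,\ee^{-\frac12\lambda_ix^2}\,\big|\,\lambda_i^{n+1}\,\big|\cdots\big|\,\lambda_i^{N-1}\bigr).
\]
These are the functions of \cite{BW}. In the statement given there, the exponential is split into its Taylor polynomial of degree $N-1$, which contributes $x^{2n}$, and a remainder.

\begin{Theorem}\label{thPf}
The principal values
\[
K_{N;m,n}(\bt)=\fint_{\mathbb{R}^2}\frac{y-x}{y+x}\,F_{N;m}(x)F_{N;n}(y)\,\ee^{V_{\bt}(x)+V_{\bt}(y)}\,\dd x\,\dd y,
\qquad
\fint=\lim_{\epsilon\to0}\int_{|x+y|\geq\epsilon},
\]
exist, and if $N$ is even,
\begin{equation}\label{Pfaff}
Z_N(\bt)=c_N\Pf_{0\leq m,n\leq N-1}\bigl(K_{N;m,n}(\bt)\bigr),
\qquad
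c_N=\frac{\sqrt{\Delta(\bl,\bl)}}{2^{\frac{N^2}{2}}(2\pi)^{\frac N2}\prod_{n=1}^{N-1}n!}.
\end{equation}
\end{Theorem}

We use the usual convention $\Pf\left(\begin{smallmatrix}0&a\\-a&0\end{smallmatrix}\right)=a$. The kernel printed in \cite{BW} is $\frac{x-y}{x+y}$, which with this convention calls for an extra factor $(-1)^{N/2}$. To check the sign, take $N=2$, $\Lambda=\mathrm{Id}$ and $V_0=0$. Then $F_{2;0}(x)=\bigl(1+\frac{x^2}{2}\bigr)\ee^{-x^2/2}$ and $F_{2;1}(x)=x^2\ee^{-x^2/2}$, so
\[
K_{2;0,1}(\mathbf{0})=\frac12\int_{\mathbb{R}^2}(y-x)^2\ee^{-\frac12(x^2+y^2)}\,\dd x\,\dd y=2\pi=c_2^{-1},
\]
in agreement with $Z_2(\mathbf{0})=1$.

\subsection{BKP hierarchy}

Write $[z^{-1}]=\bigl(\frac1z,\frac1{3z^3},\frac1{5z^5},\dots\bigr)$, and let $\operatorname{CT}_z$ extract the constant term of a Laurent series in $z^{-1}$. This is the formal residue denoted $\operatorname{Res}_{z=0}\frac{\dd z}{z}$ in \cite{BW}.

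\begin{Theorem}\label{thBKP}
For every $N\geq1$, the series $Z_N$ is a tau-function of the BKP hierarchy~\cite{DJKM}:
\[
Z_N(\bt)Z_N(\btt)=\operatorname{CT}_z\,\ee^{\xi_{\bt}(z)-\xi_{\btt}(z)}\,Z_N\bigl(\bt-2[z^{-1}]\bigr)\,Z_N\bigl(\btt+2[z^{-1}]\bigr).
\]
\end{Theorem}

The difficulty in both theorems is that the natural algebra splits an integrable function into terms having non-integrable poles on anti-diagonals. In \cite{BW}, these terms are integrated with cutoffs, which must then be removed. We only average them over permutations of the variables, and this finite sum needs no convergence.

We rely on three classical identities, recalled where they are used: Weyl's integration formula, the Harish-Chandra--Itzykson--Zuber formula and, for Theorem~\ref{thPf} only, Schur's Pfaffian identity. No result of \cite{BW} is used. The ideas we take from that paper and from others are identified in Section~\ref{S4}.

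\section{Proof of Theorem~\ref{thPf}}\label{S2}

We begin with the standard reduction to eigenvalues. Put
\[
s(x,y)=\frac{y-x}{y+x},
\qquad
\psi_{\bt}(x_1,\dots,x_n)=\prod_{1\leq i<j\leq n}s(x_i,x_j)\prod_{i=1}^n\ee^{\xi_{\bt}(x_i)}\qquad(n\geq 0),
\]
so that $\psi_{\bt}$ is antisymmetric in its arguments. For $m\in[N]$ and $\bx\in\mathbb{R}^N$, put
\[
f_m(x)=F_{N;m-1}(x)\,\ee^{V_0(x)},
\qquad
D(\bx)=\det_{1\leq m,j\leq N}\bigl(f_m(x_j)\bigr).
\]
By Hermite's interpolation formula, the polynomial \eqref{interp} equals
\begin{equation}\label{Hermite}
\frac{1}{2\mathrm{i}\pi}\oint\frac{\omega(\zeta)-\omega(\lambda)}{\zeta-\lambda}\,\frac{\ee^{-\frac12\zeta x^2}}{\omega(\zeta)}\,\dd\zeta,
\qquad
\omega(\zeta)=\prod_{i=1}^N(\zeta-\lambda_i),
\end{equation}
where the contour surrounds all $\lambda_i$. Hence $F_{N;n}(x)$ depends continuously on $\bl$, and is a linear combination of the functions $x^{2k}\ee^{-\frac12\lambda_ix^2}$ with $0\leq k<N$.

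\begin{Lemma}\label{lemEig}
For every $N\geq1$, the series $\psi_{\bt}D$ is integrable on $\mathbb{R}^N$ and, with $c_N$ as in \eqref{Pfaff},
\[
Z_N(\bt)=\frac{c_N}{N!}\int_{\mathbb{R}^N}\psi_{\bt}(\bx)D(\bx)\,\dd\bx.
\]
\end{Lemma}

\begin{proof}
Let $X=\diag(\bx)$ and let $\dd U$ be the Haar probability measure on the unitary group. Weyl's formula (see, e.g., \cite{Mehta}) states that, for $\Phi$ non-negative or integrable,
\[
\int_{\mathcal{H}_N}\Phi(H)\,\dd H=\frac{\pi^{\frac{N(N-1)}{2}}}{\prod_{n=1}^Nn!}\int_{\mathbb{R}^N}\dd\bx\,\Delta(\bx)^2\int\dd U\,\Phi\bigl(UXU^\dagger\bigr).
\]
It gives
\begin{equation}\label{Weyl}
Z_N(\bt)=\frac{c_N}{N!}\int_{\mathbb{R}^N}\Delta(\bx)^2\,I(\bx)\prod_{i=1}^N\ee^{V_{\bt}(x_i)}\,\dd\bx,
\qquad
I(\bx)=\int\dd U\,\ee^{-\frac12\Tr(\Lambda UX^2U^\dagger)}.
\end{equation}
All these integrals converge absolutely: since $0<I(\bx)\leq\prod_i\ee^{-\frac12\lambda_{\min}x_i^2}$, each coefficient of the integrand is bounded by a polynomial times $\prod_i\rho(x_i)$.

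When the $\lambda_i$ are distinct and the $x_i^2$ are distinct, the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} is the first equality in
\[
I(\bx)=\Biggl(\prod_{n=1}^{N-1}n!\Biggr)\frac{\det\bigl(\ee^{-\frac12\lambda_ix_j^2}\bigr)}{\Delta(-\bl/2)\,\Delta(\bx^2)}=\frac{\det\bigl(F_{N;m-1}(x_j)\bigr)}{\Delta(\bx^2)}.
\]
The second holds because, by \eqref{interp}, the matrix $\bigl(\ee^{-\frac12\lambda_ix_j^2}\bigr)$ is the product of $\bigl((-\lambda_i/2)^n/n!\bigr)$ and $\bigl(F_{N;n}(x_j)\bigr)$. By continuity, the two outer expressions agree for all $\bl$. Insert this in \eqref{Weyl} and use $\Delta(\bx)^2/\Delta(\bx^2)=\prod_{i<j}s(x_i,x_j)$.
\end{proof}

For any function $G$ defined almost everywhere on $\mathbb{R}^n$, \emph{integrable or not}, set
\[
\Sym G(x_1,\dots,x_n)=\frac1{n!}\sum_{\sigma\in\mathfrak{S}_n}G\bigl(x_{\sigma(1)},\dots,x_{\sigma(n)}\bigr).
\]
This operation is linear, and $\Sym G$ is unchanged if the variables of $G$ are permuted. In particular, $\Sym G=0$ whenever $G$ changes sign under a transposition. If $G$ is integrable, then so is $\Sym G$, and
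\begin{equation}\label{sym}
\int_{\mathbb{R}^n}G\,\dd\bx=\int_{\mathbb{R}^n}\Sym G\,\dd\bx.
\end{equation}

We first use this in two variables. For $m,n\in[N]$, the integrand of $K_{N;m-1,n-1}(\bt)$ and its symmetrisation are
\[
k_{m,n}(x,y)=\psi_{\bt}(x,y)f_m(x)f_n(y),
\qquad
a_{m,n}(x,y)=\tfrac12\psi_{\bt}(x,y)\bigl(f_m(x)f_n(y)-f_m(y)f_n(x)\bigr).
\]

\begin{Lemma}\label{lemPV}
The series $a_{m,n}$ is integrable on $\mathbb{R}^2$, and $K_{N;m-1,n-1}(\bt)$ exists and equals $\int_{\mathbb{R}^2}a_{m,n}$.
\end{Lemma}

\begin{proof}
By \eqref{Hermite}, $f_m(x)=g_m(x^2)\,\ee^{-\frac12\lambda_{\min}x^2+V_0(x)}$, where $g_m(u)$ is a linear combination of functions $u^k\ee^{-bu}$ with $0\leq k<N$ and $b\geq0$. Thus $g_m$ and $g_m'$ are $O\bigl((1+u)^N\bigr)$ on $\mathbb{R}_{\geq0}$. As $g_m(u)g_n(v)-g_m(v)g_n(u)$ vanishes at $v=u$, the mean value theorem bounds it by $C|v-u|(1+u+v)^{2N}$. For $u=x^2$ and $v=y^2$, the factor $|v-u|$ cancels the denominator of $s(x,y)$. So each coefficient of $a_{m,n}$ is bounded by a polynomial times $\rho(x)\rho(y)$, and is integrable.

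The domain $|x+y|\geq\epsilon$ is symmetric and $k_{m,n}$ is integrable on it, so $k_{m,n}$ and $a_{m,n}$ have the same integral there. Let $\epsilon\to0$.
\end{proof}

Now let $N$ be even. The Pfaffian is a signed sum over the partitions $\mathcal{P}$ of $[N]$ into pairs. Distinct pairs of $\mathcal{P}$ are disjoint, so Lemma~\ref{lemPV} and Fubini's theorem give the absolutely convergent integral
\begin{equation}\label{PfK}
\Pf_{0\leq m,n\leq N-1}\bigl(K_{N;m,n}(\bt)\bigr)=\int_{\mathbb{R}^N}\Pf_{1\leq m,n\leq N}\bigl(a_{m,n}(x_m,x_n)\bigr)\,\dd\bx.
\end{equation}
The term $\prod_{\{m<n\}\in\mathcal{P}}a_{m,n}(x_m,x_n)$ is the average of $\prod_{\{m<n\}\in\mathcal{P}}k_{m,n}(x_m,x_n)$ over the $2^{N/2}$ permutations of the variables that preserve each pair of $\mathcal{P}$. These two products therefore have the same symmetrisation, and almost everywhere
\[
\Sym\Pf\bigl(a_{m,n}(x_m,x_n)\bigr)
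=\Sym\Pf\bigl(k_{m,n}(x_m,x_n)\bigr)
=\Sym\Biggl(\psi_{\bt}(\bx)\prod_{m=1}^Nf_m(x_m)\Biggr)
=\frac{\psi_{\bt}(\bx)D(\bx)}{N!}.
\]
The second equality is Schur's identity $\Pf\bigl(s(x_m,x_n)\bigr)=\prod_{m<n}s(x_m,x_n)$ \cite{Schur}, and the third follows from the antisymmetry of $\psi_{\bt}$. By \eqref{sym} and Lemma~\ref{lemEig}, the integral \eqref{PfK} equals $Z_N(\bt)/c_N$. This proves Theorem~\ref{thPf}.\qed

\section{Proof of Theorem~\ref{thBKP}}\label{S3}

Here $N$ has either parity. From Section~\ref{S2} we need only Lemma~\ref{lemEig} and the operation $\Sym$.

\subsection{Preliminaries}

For two formal series $\tau$ and $\tau'$, let
\[
\mathcal{B}(\tau,\tau')=\operatorname{CT}_z\Bigl(\ee^{\xi_{\bt}(z)-\xi_{\btt}(z)}\,\tau\bigl(\bt-2[z^{-1}]\bigr)\,\tau'\bigl(\btt+2[z^{-1}]\bigr)\Bigr)-\tau(\bt)\tau'(\btt).
\]
We must show that $\mathcal{B}(Z_N,Z_N)=0$. If $t_k$ and $\tilde t_k$ are given weight $k$, and $z$ weight $-1$, the shifts preserve weights and the exponential has weight $0$. Each coefficient of $\mathcal{B}(\tau,\tau')$ is therefore a bilinear form in finitely many coefficients of $\tau$ and $\tau'$. Write $B(\bx,\by)$ for the value of $\mathcal{B}$ on the two series $\bt\mapsto\psi_{\bt}(\bx)$ and $\bt\mapsto\psi_{\bt}(\by)$. By Lemma~\ref{lemEig} and Fubini's theorem,
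\begin{equation}\label{defG}
\mathcal{B}(Z_N,Z_N)=\Bigl(\frac{c_N}{N!}\Bigr)^2\int_{\mathbb{R}^{2N}}G(\bx,\by)\,\dd\bx\,\dd\by,
\qquad
G(\bx,\by)=B(\bx,\by)D(\bx)D(\by),
\end{equation}
and $G$ is integrable.

\subsection{A residue formula}

Let $\bx_{[p]}$ denote $\bx$ with the entry $x_p$ removed.

\begin{Lemma}\label{lemRes}
If $|x_1|,\dots,|x_N|,|y_1|,\dots,|y_N|$ are non-zero and distinct, then
\[
B(\bx,\by)=2\sum_{p=1}^N(-1)^{N-p}\Bigl(\psi_{\bt}(\bx_{[p]})\,\psi_{\btt}(\by,x_p)+\psi_{\bt}(\bx,y_p)\,\psi_{\btt}(\by_{[p]})\Bigr).
\]
\end{Lemma}

\begin{proof}
The shift $\bt\to\bt-2[z^{-1}]$ multiplies $\ee^{\xi_{\bt}(x)}$ by $\frac{1-x/z}{1+x/z}=s(x,z)$, expanded at $z=\infty$. Since $\xi_{\btt}(z)$ and $[z^{-1}]$ are odd in $z$, we get
\[
\ee^{\xi_{\bt}(z)}\psi_{\bt-2[z^{-1}]}(\bx)=\psi_{\bt}(\bx,z),
\qquad
\ee^{-\xi_{\btt}(z)}\psi_{\btt+2[z^{-1}]}(\by)=\psi_{\btt}(\by,-z).
\]
Every coefficient in $\bt,\btt$ of the product of these two series is a rational function of $z$. Its constant term at infinity is thus the sum of the residues in $\mathbb{C}$ of the corresponding coefficient of
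\[
\psi_{\bt}(\bx,z)\,\psi_{\btt}(\by,-z)\,\frac{\dd z}{z}.
\]
The poles are at most simple and lie at $0$, $-x_p$ and $y_p$ for $p\in[N]$.

At $z=0$, the $2N$ factors $s(x_i,z)$ and $s(y_i,-z)$ all equal $-1$. The residue is $\psi_{\bt}(\bx)\psi_{\btt}(\by)$, which is the term subtracted in the definition of $\mathcal{B}$.

For the pole at $z=-x_p$, antisymmetry gives
\[
\psi_{\bt}(\bx,z)=(-1)^{N-p}\,\psi_{\bt}(\bx_{[p]})\,s(x_p,z)\Biggl[\ee^{\xi_{\bt}(x_p)+\xi_{\bt}(z)}\prod_{i\neq p}s(x_i,x_p)s(x_i,z)\Biggr].
\]
The bracket equals $1$ at $z=-x_p$, because $\xi_{\bt}$ is odd and $s(u,v)s(u,-v)=1$. The form $s(x_p,z)\frac{\dd z}{z}$ has residue $2$ there. So this pole contributes $2(-1)^{N-p}\psi_{\bt}(\bx_{[p]})\psi_{\btt}(\by,x_p)$.

The residue at $z=y_p$ follows by the change of variable $z\to-z$, which preserves $\frac{\dd z}{z}$ and exchanges the roles of $(\bt,\bx)$ and $(\btt,\by)$.
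\end{proof}

\subsection{Symmetrisation}

Apply Lemma~\ref{lemRes} and expand both determinants in \eqref{defG}. Almost everywhere, $G$ is then a finite linear combination of the terms
\begin{equation}\label{term}
\psi_{\bt}(\bx_{[p]})\,\psi_{\btt}(\by,x_p)\prod_{i=1}^Nf_{\sigma(i)}(x_i)f_{\sigma'(i)}(y_i),
\qquad p\in[N],\quad\sigma,\sigma'\in\mathfrak{S}_N,
\end{equation}
and of their images under $(\bt,\bx)\leftrightarrow(\btt,\by)$. Let $q$ be the index such that $\sigma'(q)=\sigma(p)$, and exchange $x_p$ with $y_q$ in \eqref{term}. The first factor contains neither variable, the second changes sign, and the product of the $f$'s is unchanged. Hence symmetrisation over all $2N$ variables annihilates each term \eqref{term}, and likewise its image. So $\Sym G=0$ almost everywhere. Since $G$ is integrable, \eqref{sym} and \eqref{defG} give $\mathcal{B}(Z_N,Z_N)=0$. This proves Theorem~\ref{thBKP}.\qed

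\begin{Remark}
The terms \eqref{term} are in general not integrable, and they are never integrated separately. This is already visible for $N=1$, where
\[
G(x,y)=2\,\frac{x-y}{x+y}\Bigl(\ee^{\xi_{\btt}(x)+\xi_{\btt}(y)}-\ee^{\xi_{\bt}(x)+\xi_{\bt}(y)}\Bigr)f_1(x)f_1(y)
\]
and the pole at $x+y=0$ cancels only between the two exponentials.
\end{Remark}

\section{Comments}\label{S4}

\subsection{Comparison with the original proof}

The algebraic cancellation behind Theorem~\ref{thBKP} is the one found by Borot and Wulkenhaar. Lemma~\ref{lemRes} corresponds to their fermionic Lemma~3.1, and the exchange of two variables carrying the same weight appears in the proof of their Lemma~3.2. They also reduce to eigenvalues as in Lemma~\ref{lemEig}, and they symmetrise a two-variable kernel to obtain a difference quotient in the proof of their Lemma~3.3.

Our contribution is to perform the cancellations pointwise, by symmetrising an integrand already known to be integrable, and to obtain the residue formula directly from the poles of a rational function. This makes three parts of \cite{BW} unnecessary.
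\begin{itemize}\itemsep0pt
\item The extension of de Bruijn's formula \cite[Lemma~2.1]{BW} requires a bound in $N$ variables, uniform in a cutoff, which comes from an inverse Vandermonde matrix and divided differences of order $N-1$. Here the mean value theorem in Lemma~\ref{lemPV} suffices.
\item The neutral fermions, Wick's theorem, the radial ordering and the convergence argument for the sum over modes \cite[Sections~3.1 and~3.2]{BW} are replaced by the residue theorem.
\item The two cutoffs, the splitting into even and odd parts and the passages to the limit in \cite[Sections~3.3 and~3.4]{BW} have no counterpart here. Theorem~\ref{thBKP} needs neither principal values nor the Pfaffian formula.
\end{itemize}

\subsection{Range of validity}

Lemmas~3.2 and~3.3 of \cite{BW} are formulated for even $N$ and an even positive weight $\rho$, whereas Section~\ref{S3} has no such restrictions. In fact, it uses nothing about the measurable functions $f_1,\dots,f_N$ except the integrability of $\psi_{\bt}D$. It thus shows that $\int_{\mathbb{R}^N}\psi_{\bt}(\bx)\det(f_m(x_j))\,\dd\bx$ satisfies the BKP bilinear equation whenever it converges absolutely. Since $V_0$ may be complex, both theorems also cover Kontsevich's potential $V_0(x)=\frac{\mathrm{i}x^3}{6}$ \cite{Kontsevich}.

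\subsection{Related work}

For $V_0=0$, the eigenvalue integral of Lemma~\ref{lemEig} is used by Di Francesco, Itzykson and Zuber \cite[Section~2]{DIZ}. They point out that the determinant cancels the poles on the anti-diagonals, and they expand products like $\psi_{\mathbf{0}}$ in partial fractions. The computation following \eqref{PfK} is the algebra of de Bruijn's formula \cite{deBruijn}, carried out before integration. Pfaffian solutions of the BKP equation were given by Nimmo \cite{Nimmo}. Harnad, van de Leur and Orlov \cite{HLO} build BKP tau-functions from multiple integrals containing $\prod_{i<j}s(x_i,x_j)$, on a half-line or a short circular arc, where the anti-diagonal poles cause no difficulty. Evaluating the BKP bilinear equation by residues is a standard device, see for instance \cite[Section~5.1]{SZ}.

\end{document}
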